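\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, cite}
\usepackage[top = 1 in, bottom = 1 in, left = 1.1 in, right = 1.1 in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\lp}{\lessapprox}
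\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Global well-posedness and non-uniqueness for Majda-Biello systems with lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the resonant Majda-Biello system
\[
u_t+u_{xxx}=-vv_x,\qquad v_t+4v_{xxx}+\beta v_x=-(uv)_x,\qquad x,t\in\R,
\]
with data in $H^s(\R)\times H^s(\R)$. Its critical index $s^*$ for local analytic well-posedness is $\frac34$ for $\beta=0$, and Yang, Li and Zhang found that it drops to $\frac12$ for $\beta>0$ and to $\frac14$ for $\beta<0$. We strengthen their theorem on both sides of the critical index.
\begin{itemize}
\item For every $\beta$ and every $s\ge s^*$, the system is globally analytically well-posed. This includes the endpoint $s=\frac14$ for $\beta<0$.
\item For $\beta\ge0$ and every $s<s^*$, the solution map has no continuous extension, even with values in distributions. Moreover, there are arbitrarily small data with three distinct solutions in $C([0,\infty);H^s\times H^s)$, each of them a limit of smooth solutions.
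\end{itemize}
Thus for $\beta\ge0$ the index $s^*$ is the exact threshold for well-posedness in the sense of Hadamard.
\end{abstract}

\blfootnote{2020 Mathematics Subject Classification. 35Q53; 35A01; 35A02; 35B30.}
\blfootnote{Key words and phrases. Majda-Biello systems; Global well-posedness; Non-uniqueness; Parametric instability; Inverse cascade.}

\tableofcontents

\section{Introduction}

For the Korteweg-de Vries (KdV) equation $u_t+u_{xxx}+uu_x=0$ on the line, the threshold for well-posedness in $H^s(\R)$ depends on what is required of the solution map. The map is locally uniformly continuous exactly when $s\ge-\frac34$ \cite{KPV96,CCT03,Guo09,Kis09}. It remains continuous down to $s=-1$ \cite{KV19}, and no further \cite{Mol11}. So the failure of the contraction argument need not mean that a problem is ill-posed.

We examine both thresholds for the Majda-Biello system \cite{MB03} with a first order term,
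\be\label{MB}
\left\{\begin{array}{rcl}
u_t+u_{xxx}&=&-vv_x,\\
v_t+\alpha v_{xxx}+\beta v_x&=&-(uv)_x,\\
(u,v)|_{t=0}&=&(u_0,v_0)\in\HH^s:=H^s(\R)\times H^s(\R),
\end{array}\right.
\ee
where $u$, $v$ and $\beta$ are real. The theory for $\alpha\neq4$ is due to Oh \cite{Oh09} and to Yang and Zhang \cite{YZ22}. Throughout the paper we take the most resonant value $\alpha=4$, and we set
\[
s^*=\begin{cases}3/4&\text{if }\beta=0,\\ 1/2&\text{if }\beta>0,\\ 1/4&\text{if }\beta<0.\end{cases}
\]

For $\beta=0$, local analytic well-posedness for $s\ge\frac34$ was proved in \cite{YZ22}. Yang, Li and Zhang \cite[Theorem 1.1]{YLZ} then proved it for $s\ge\frac12$ when $\beta>0$ and for $s>\frac14$ when $\beta<0$. They also showed that for $s<s^*$ the solution map is not $C^2$ when $\beta\ge0$ and not $C^3$ when $\beta<0$. The conservation laws give global solutions in $\HH^1$. Yang \cite{Yan25} later reached global well-posedness for $\frac34\le s<1$ when $\beta=0$, and Wang and Yang \cite{WY26} treated the periodic problem with $\beta=0$.

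To our knowledge three questions have remained open on the line: the endpoint $s=\frac14$ for $\beta<0$; global well-posedness for $\beta\ne0$ and $s<1$; and whether a continuous flow survives below $s^*$, as it does for KdV. Our first theorem answers the first two. The space $Y^s$ in its statement is introduced in Definition \ref{def-Y}.

\begin{theorem}\label{thm-gwp}
Let $\alpha=4$, $\beta\in\R$ and $s\ge s^*$. For every $(u_0,v_0)\in\HH^s$, the system (\ref{MB}) has a solution in $C(\R;\HH^s)$. For each $T>0$ it is the unique solution in $Y^s([-T,T])$, and the solution map $\HH^s\to C([-T,T];\HH^s)$ is real analytic. Moreover,
\be\label{growth}
\|(u,v)(t)\|_{\HH^s}\le Ce^{C|t|}\|(u_0,v_0)\|_{\HH^s},
\ee
where $C$ depends only on $s$, $\beta$ and an upper bound for $\|(u_0,v_0)\|_{L^2}$.
\end{theorem}

The second theorem is our main result. It answers the third question in the negative for $\beta\ge0$. Let $S(t)=e^{-t\p_x^3}$, and note that $(S(t)u_0,0)$ always solves (\ref{MB}) with data $(u_0,0)$.

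\begin{theorem}\label{thm-ill}
Let $\alpha=4$, $\beta\ge0$, $0\le s<s^*$ and $\varepsilon>0$. There exist $u_0\in H^s$ with $\|u_0\|_{H^s}<\varepsilon$, and Schwartz data $(u_{0,n},v_{0,n})\to(u_0,0)$ in $\HH^s$, whose global smooth solutions $(u_n,v_n)$ have the following properties.
\begin{itemize}
\item[(a)] For every $T>0$, no subsequence of $v_n$ tends to $0$ in $\mathscr D'(\R\times(0,T))$. Consequently, the solution map on Schwartz data has no extension with values in $\mathscr D'(\R\times(0,T))^2$ that is continuous at $(u_0,0)\in\HH^s$.
\item[(b)] A subsequence converges in $C([0,T];\HH^s_{\rm loc})$, for all $T$, to a distributional solution $(u,v)\in C([0,\infty);\HH^s)$. The solutions
\[
(u,v),\qquad(u,-v),\qquad(S(t)u_0,0)
\]
all have data $(u_0,0)$, are all such limits of smooth solutions, and are pairwise distinct on every interval $[0,T]$.
\end{itemize}
\end{theorem}

The case $s=0$ of part (a) also excludes a continuous flow for $s<0$. Together with the failure of smoothness quoted above from \cite{YLZ}, this gives the following summary.

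\begin{corollary}
Let $\alpha=4$. For every $\beta\in\R$, the system (\ref{MB}) is analytically well-posed in $\HH^s$, locally or globally, if and only if $s\ge s^*$. For $\beta\ge0$, its solution map extends continuously from Schwartz data to a neighborhood of $0$ in $\HH^s$, on some time interval, if and only if $s\ge s^*$.
\end{corollary}

We do not decide whether a continuous flow exists when $\beta<0$ and $s<\frac14$.

We now describe the ideas of the proofs. With $\omega(\xi)=4\xi^3-\beta\xi$, the resonance function is
\be\label{res}
H(\xi_1,\xi_2,\xi_3)=\omega(\xi_1)+\omega(\xi_2)+\xi_3^3=-3\xi_3\big[(\xi_1-\xi_2)^2-\beta/3\big],\qquad\xi_1+\xi_2+\xi_3=0.
\ee
For Theorem \ref{thm-gwp}, the endpoint is reached by working in the spaces $U^2$ and $V^2$. The global bound uses a correction term as in \cite{CKSTT03}, together with Yang's idea \cite{Yan25} of giving $u$ at frequency $2\xi$ the weight of $v$ at frequency $\xi$. We observe that the resulting error terms are controlled by the $L^2$ norm through Hilbert's inequality. Hence (\ref{growth}) holds for smooth solutions for all $s\ge0$.

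In particular there is no norm inflation for $s\ge0$, and Theorem \ref{thm-ill} needs another mechanism. It has three parts.
\begin{itemize}
\item \emph{Amplification.} If $\beta\ge0$, then $H$ has zeros with $\xi_3\neq0$. A packet of $u$ with frequency $2N$ and amplitude $b$ makes waves of $v$ with frequencies $N\pm\sqrt{\beta/12}$ grow at rate $Nb$. This is the classical parametric instability. A packet with $L^2$ norm slightly above $N^{-s^*}$ gains any prescribed power of $N$ in a short time.
\item \emph{Conversion.} The amplified wave meets two further packets of $u$. A four-wave resonance then creates a wave of $v$ at a much lower frequency, with only a polynomial loss. This wave is the input of the next amplifier.
\item \emph{Separation.} The used packets escape to the left. By a weighted estimate of Kato's type \cite{Kat83,KF83}, their later behavior has a negligible effect on the region of interest.
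\end{itemize}
The durations of the stages are summable, so a perturbation at arbitrarily high frequency reaches a fixed frequency with a fixed size.

The idea that errors can descend from infinitely small scales in finite time goes back to Lorenz \cite{Lor69}. Non-uniqueness through an inverse cascade was proved by Palasek \cite{Pal24} for a dyadic model, and by Coiculescu and Palasek \cite{CP25} and Cheskidov, Dai and Palasek \cite{CDP25} for the Navier-Stokes equations. We borrow that general strategy, while the stages here are dispersive rather than dissipative. Singular non-unique solutions of periodic dispersive equations have recently been built by the different method of convex integration \cite{GMPR26,Pen26}.

Section \ref{sec-est} contains the bilinear and energy estimates, and Section \ref{sec-gwp} deduces Theorem \ref{thm-gwp} from them. Theorem \ref{thm-ill} is proved in Section \ref{sec-ill}. The weighted estimate is proved in the appendix.

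\section{Bilinear and Energy Estimates}\label{sec-est}

\subsection{Preliminaries}

We normalize the Fourier transform by $f(x)=\int e^{ix\xi}\wh f(\xi)\,d\xi$, so that $\wh{fg}=\wh f*\wh g$. We write $\la f,g\ra=\int fg\,dx$, $Z=(u,v)$ and $\cL=\p_t+4\p_x^3+\beta\p_x$. A \emph{smooth solution} is one that is continuous in time with values in $\HH^\infty=\bigcap_s\HH^s$. Smooth solutions conserve $\|Z\|_{L^2}$. Let $P_N$, $N=1,2,4,\dots$, be the inhomogeneous Littlewood-Paley projections.

\begin{definition}\label{def-Y}
For $\phi\in\{\xi^3,\omega\}$, let $U^p_\phi=e^{it\phi(D)}U^p$ and $V^2_\phi=e^{it\phi(D)}V^2$. Here $U^p$ is the atomic space of $L^2$-valued functions from \cite{HHK09}, and $V^2$ consists of the right-continuous functions of bounded $2$-variation that vanish at $-\infty$. Set
\[
\|f\|_{Y^s_\phi}^2=\sum_NN^{2s}\|P_Nf\|_{U^2_\phi}^2.
\]
The space $Y^s(I)$ consists of the pairs in $C(I;\HH^s)$ that are restrictions of elements of $Y^s_{\xi^3}\times Y^s_\omega$.
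\end{definition}

We use the following facts from \cite[Section 2]{HHK09}.
\begin{itemize}
\item[(i)] $U^2_\phi\subset V^2_\phi\subset U^q_\phi\subset L^\infty_tL^2_x$ for $2<q<\infty$. An $L^q_tL^r_x$ estimate for free solutions extends to $U^q_\phi$, and a bilinear $L^2_{x,t}$ estimate for free solutions extends to pairs of $U^2$ functions.
\item[(ii)] The smooth projection $Q_M$ to modulations at most $M$ is bounded on $U^2_\phi$ and $V^2_\phi$, and $\|(1-Q_M)f\|_{L^2_{x,t}}\ls M^{-1/2}\|f\|_{V^2_\phi}$.
\item[(iii)] Let $\mathcal D_\phi F=\int_{-\infty}^te^{i(t-t')\phi(D)}1_{[0,T)}(t')F(t')\,dt'$. If $F\in L^1([0,T];L^2)$, then $\|\mathcal D_\phi F\|_{U^2_\phi}$ is bounded by the supremum of $|\int_0^T\la F,\bar g\ra\,dt|$ over $\|g\|_{V^2_\phi}\le1$.
\end{itemize}

\begin{proposition}\label{prop-bil}
Let $s\ge s^*$ and $0<T\le1$. Then, with constants depending only on $s$ and $\beta$,
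\[
\|\mathcal D_{\xi^3}\p_x(v\tilde v)\|_{Y^s_{\xi^3}}\ls T^{1/4}\|v\|_{Y^s_\omega}\|\tilde v\|_{Y^s_\omega},\qquad
\|\mathcal D_{\omega}\p_x(uv)\|_{Y^s_\omega}\ls T^{1/4}\|u\|_{Y^s_{\xi^3}}\|v\|_{Y^s_\omega}.
\]
\end{proposition}

\begin{proposition}\label{prop-en}
For every $\beta\in\R$ and every $s\ge0$, smooth solutions of (\ref{MB}) satisfy (\ref{growth}).
\end{proposition}

The first proposition relies on a standard lemma.

\begin{lemma}\label{lem-str}
If $f$ has frequency $N$ and is supported in $0\le t<T\le1$, then
\be\label{str}
\|Q_Mf\|_{L^4_{x,t}}\ls T^{1/8}N^{-1/8}\|f\|_{V^2_\phi},\qquad\|Q_Mf\|_{L^3_{x,t}}\ls T^{1/4}N^{-1/12}\|f\|_{V^2_\phi},
\ee
and the same bounds hold for $f$. Next, let $\Pi(f,g)$ be the product $fg$ restricted to a set of frequency pairs on which $|\phi'(\zeta_1)-\tilde\phi'(\zeta_2)|\ge\kappa$. Then
\be\label{bil}
\|\Pi(f,g)\|_{L^2_{x,t}}\ls\kappa^{-1/2}\|f\|_{U^2_\phi}\|g\|_{U^2_{\tilde\phi}}.
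\ee
\end{lemma}

\begin{proof}
Both groups are the Airy group up to a translation in $x$ and a scaling of $t$. So they satisfy $\||D|^{1/q}e^{it\phi(D)}f_0\|_{L^q_tL^r_x}\ls\|f_0\|_{L^2}$ for $(q,r)=(8,4)$ and $(12,3)$ \cite{KPV91}. By (i) and H\"older's inequality we get the bounds for $f$ when $N\ge2$. For $N=1$ we use Bernstein's inequality. The function $Q_Mf$ is an average of the functions $e^{it'\phi(D)}f(t-t')$ against an integrable kernel, and the same bounds apply to each of these.

For free solutions, (\ref{bil}) follows from Plancherel's theorem and the change of variables $(\zeta_1,\zeta_2)\mapsto(\zeta_1+\zeta_2,\phi(\zeta_1)+\tilde\phi(\zeta_2))$. On the given set this map is at most three-to-one and has Jacobian at least $\kappa$. Now apply (i).
\end{proof}

\subsection{Proof of Proposition \ref{prop-bil}}

By (iii), we must estimate $I=|\iint f_1f_2f_3\,dx\,dt|$. Here $f_i$ has frequency $N_i$ and is supported in $0\le t<T$. The functions $f_1,f_2$ are adapted to $\omega$, and $f_3$ is adapted to $\xi^3$. One of them, $f_j$, is the dual function and has unit $V^2$ norm. The other two, the inputs, have unit $U^2$ norm. Put $N=\max N_i$, $N_{\min}=\min N_i$ and $\mathfrak w=N_j^{1+s}\prod_{i\ne j}N_i^{-s}$. The two largest frequencies are comparable. By the Cauchy-Schwarz inequality, it therefore suffices to show that
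\[
\mathfrak wI\ls T^{1/4}N_{\min}^{-1/2}\quad\text{if }N_{\min}\ll N,\qquad\qquad\mathfrak wI\ls T^{1/4}\quad\text{if }N_{\min}\sim N.
\]

For any $M$, the product $f_1f_2f_3$ equals $\prod_iQ_Mf_i$ plus three terms that each contain a factor $(1-Q_M)f_i$. We estimate those three terms in $L^2\cdot L^4\cdot L^4$ by (ii) and (\ref{str}). The integral of $\prod_iQ_Mf_i$ involves only frequencies with $|H|\le3M$. Below, $c>0$ is a small constant.
\begin{itemize}
\item Case 1: $N\ls1$. Bernstein's inequality gives $I\ls T$.

\item Case 2: $N\gg1$ and $N_{\min}\ll N$. Then $\mathfrak w\ls N$ and $|\xi_1-\xi_2|\sim N$. If $N_3\ge2$, we have $|H|\gs N_3N^2$ by (\ref{res}). Choosing $M=cN_3N^2$ gives $I\ls T^{1/4}N^{-1}N_{\min}^{-1/2}$.

If $N_3=1$ and $j=3$, then $\mathfrak w\ls1$ and $I\ls T$. If $N_3=1$ and $j\ne3$, we apply (\ref{bil}) with $\kappa\sim N^2$ to the inputs and get $I\ls T^{1/2}N^{-1}$.

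\item Case 3: $N_1\sim N_2\sim N_3\gg1$. Then $\mathfrak w\sim N^{1-s}$. Choose $M=cN$. The three high modulation terms contribute $O(T^{1/4}N^{-3/4})$. In the remaining term $|(\xi_1-\xi_2)^2-\beta/3|\ls c$.

For $\beta<0$ this term vanishes. For $\beta=0$ it is $O(T^{3/4}N^{-1/4})$ by the $L^3$ bound in (\ref{str}). For $\beta>0$ it involves only $|\xi_1-\xi_2|\sim1$. There the quantities
\[
\omega'(\xi_1)-\omega'(\xi_2)=-12\xi_3(\xi_1-\xi_2),\qquad3\xi_3^2-\omega'(\xi_1)=3(\xi_2-\xi_1)(3\xi_1+\xi_2)+\beta
\]
have size $N$, and by symmetry so does $3\xi_3^2-\omega'(\xi_2)$. Applying (\ref{bil}) to the inputs gives $O(T^{1/2}N^{-1/2})$. In all three situations $I\ls T^{1/4}N^{s^*-1}$. \qed
\end{itemize}

\subsection{Proof of Proposition \ref{prop-en}}

Let $\mathcal M=\|Z\|_{L^2}$ and $\Lambda\ge1$. Put $\la\xi\ra=(\Lambda^2+\xi^2)^{1/2}$, $\gamma(\xi)=\xi\la\xi\ra^{2s}$ and
\[
E_2=\int\la\xi/2\ra^{2s}|\wh u|^2+\la\xi\ra^{2s}|\wh v|^2\,d\xi,\qquad
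\mathcal I(m)=\int_{\xi_1+\xi_2+\xi_3=0}m\,\wh v(\xi_1)\wh v(\xi_2)\wh u(\xi_3).
\]
Write $\xi_1=c+d$, $\xi_2=c-d$ and $\xi_3=-2c$, so that $H=24cd^2-2\beta c$. The equations give
\[
\frac{d}{dt}E_2=i\,\mathcal I(cd^2\mathfrak m),\qquad cd^2\mathfrak m:=\gamma(c+d)+\gamma(c-d)-2\gamma(c).
\]
We claim that $|\mathfrak m|\ls\lambda^{2s-2}$, where $\lambda=\Lambda+|c|+|d|$. Note that $\gamma$ is odd and that $|\gamma^{(j)}(\xi)|\ls\la\xi\ra^{2s+1-j}$.
\begin{itemize}
\item If $|c|+|d|\le\Lambda$, we write $cd^2\mathfrak m=\frac{d^2}2\int_{-1}^1(1-|y|)[\gamma''(yd+c)-\gamma''(yd-c)]\,dy$, which is $O(|c|d^2\Lambda^{2s-2})$.
\item If $|c|+|d|>\Lambda$ and $|d|\le|c|/2$, then $|c|\sim\lambda$ and $|cd^2\mathfrak m|\ls d^2\lambda^{2s-1}$.
\item Otherwise $|d|\sim\lambda$, and $|cd^2\mathfrak m|=|\gamma(d+c)-\gamma(d-c)-2\gamma(c)|\ls|c|\lambda^{2s}$.
\end{itemize}
This proves the claim.

Let $E_3=-\frac1{24}\mathcal I(\mathfrak m)$. It is real because $\mathfrak m$ is real and even. We have
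\[
\frac d{dt}(E_2+E_3)=\frac{i\beta}{12}\mathcal I(c\,\mathfrak m)+R_4,
\]
where $R_4$ collects the terms in which the nonlinearity is substituted for one factor of $E_3$. At least two of the $\la\xi_i\ra$ are comparable to $\lambda$. Placing these two factors in $L^2$ and the third in $L^1$, we get
\[
|E_3|\ls\Lambda^{-3/2}\mathcal ME_2,\qquad|\mathcal I(c\,\mathfrak m)|\ls\Lambda^{-1/2}\mathcal ME_2.
\]
After relabeling the frequencies, each term of $R_4$ is bounded by
\[
C\int_{\zeta_1+\zeta_2+\zeta_3=0}\frac{\sum_{i<j}\la\zeta_i\ra^s\la\zeta_j\ra^s}{|\zeta_1|+|\zeta_2|}\,|\wh Z(\zeta_1)|\,|\wh Z(\zeta_2)|\,|\wh F(\zeta_3)|,\qquad F\in\{v^2,uv\}.
\]
The Cauchy-Schwarz inequality gives $|\wh F|\ls\mathcal M^2$ and $\la\zeta\ra^s|\wh F(\zeta)|\ls\mathcal ME_2^{1/2}$ pointwise. By Hilbert's inequality, the kernel $(|\zeta_1|+|\zeta_2|)^{-1}$ is bounded on $L^2$. Hence $|R_4|\ls\mathcal M^2E_2$. We fix $\Lambda$ in terms of $\mathcal M$ so that $|E_3|\le E_2/2$, and apply Gronwall's inequality. \qed

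\section{Proof of Theorem \ref{thm-gwp}}\label{sec-gwp}

By Proposition \ref{prop-bil}, the Duhamel map is a contraction on a ball of $Y^s([0,T])$ with $T\sim(1+\|Z(0)\|_{\HH^s})^{-4}$. This map is polynomial, so its fixed point depends analytically on the data. The factor $T^{1/4}$ also gives uniqueness in $Y^s$, by working on short subintervals.

The nonlinearity has the form of a symmetric hyperbolic system. So the classical energy method \cite{BS75,Kat83} gives, for data in $\HH^\infty$, a smooth solution that persists as long as its $\HH^2$ norm is bounded. By Proposition \ref{prop-en}, this solution is global. It belongs to $Y^s$ on bounded intervals, so it agrees with the fixed point.

Approximating by smooth data, we extend (\ref{growth}) and the conservation of the $L^2$ norm to the local $\HH^s$ solutions. Thus the local construction can be iterated up to any given time, in a number of steps that is uniform on bounded sets of data. A finite composition of analytic maps is analytic. Negative times follow from the symmetry $(x,t)\mapsto(-x,-t)$. \qed

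\section{Proof of Theorem \ref{thm-ill}}\label{sec-ill}

Let $\beta\ge0$ and $\beta_1=\sqrt{\beta/3}$. Put $\nu=1$ if $\beta>0$ and $\nu=\frac12$ if $\beta=0$, so that $s^*=1-\nu/2$. Fix $0<\delta<\frac1{10}$ with $s+3\delta<s^*$. We then take $p$ large depending on $\delta$, and finally $N_0$ large depending on all other parameters. Implicit constants may depend on $\beta,s,\delta,p$, but not on $N_0$ or on the indices $k,n$. The symbol $O(N^{-\infty})$ means $O(N^{-m})$ for every $m$.

\subsection{Choice of the data}

Fix a Schwartz function $\chi\ge0$ with $\chi(0)=1$, such that $\wh\chi\ge0$ is supported in $[-1,1]$. Let $\varphi=(1+\sqrt5)/2$ and
\be\label{h}
h(x)=\int_\R\chi(x+3\varphi^2t)\,\chi(x+3\varphi^{-2}t)\,dt.
\ee
Then $h$ is a real Schwartz function, $h(0)>0$, and $\wh h$ is supported in $[-2,2]$. For $k\ge0$, starting from $y_0=0$, define
\begin{gather*}
N_{k+1}=N_k^p,\qquad\tau_k=N_k^{-\delta},\qquad t_k=\tau_k+N_k^{-1/2},\qquad y_{k+1}=y_k+12N_{k+1}^2\tau_{k+1},\\
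W_k=N_k^\nu,\qquad L_k=W_k/\tau_k,\qquad\xi_k^\pm=N_k\pm\beta_1/2,\qquad\theta_k^\pm=\xi_k^\pm(x-y_k)+\omega(\xi_k^\pm)t,\\
a_k=N_k^{-10},\qquad\sigma_k=\frac{h(0)}{2\nu}\,\xi_k^+W_kN_{k+1}^{-16},\qquad\mu_k=\frac1{\tau_k}\log\frac{a_k}{\sigma_k},\qquad b_k=\frac{\mu_k}{N_k},\\
g_k(x)=\frac2{\xi_k^+}\,\p_x\Big[h\Big(\frac{x-y_k}{W_k}\Big)\sin\big(\xi_k^+(x-y_k)\big)\Big].
\end{gather*}
In stage $k$, the wave $\sigma_kg_k$ will grow at rate $\mu_k$. It will reach amplitude comparable to $a_k$ at time $\tau_k$, and then create $\sigma_{k-1}g_{k-1}$.

When $k\ge1$ is fixed, we drop the index $k$ (except from $t_k$ and $y_k$) and write $K=N_{k-1}=N^{1/p}$. We will use that
\be\label{sizes}
\mu\tau\sim\log N,\qquad\log N\le K,\qquad\tau K^{100}\le1,\qquad\mu\ge K^2,\qquad t_{k+1}\le N^{-4},\qquad 0\le y_{k-1}\ls K^2.
\ee

Let $\eta_1>0>\eta_2$ solve
\[
\eta_1+\eta_2=\xi^++\xi^+_{k-1},\qquad\eta_1^3+\eta_2^3=\omega(\xi^+).
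\]
These equations give $\eta_1\eta_2=-N^2+O(NK)$. Hence $\eta_1=\varphi N+O(K)$ and $\eta_2=-\varphi^{-1}N+O(K)$. Put $\eta_3=2N$, and note that $\eta_3^3=\omega(\xi^+)+\omega(\xi^-)$. We can therefore choose phases $\theta_j=\eta_jx+\eta_j^3t+{\rm const}$ such that
\be\label{phases}
\theta_1+\theta_2-\theta^+=\xi_{k-1}^+(x-y_{k-1})+\frac\pi2,\qquad\theta_3=\theta^++\theta^-.
\ee
Let $q_je^{i\theta_j}$ be the solutions of the Airy equation $f_t+f_{xxx}=0$ determined by
\[
q_1(x,\tau)=q_2(x,\tau)=\frac1N\chi\Big(\frac{x-y_{k-1}}{W_{k-1}}\Big),\qquad q_3(x,0)=ib\,\chi\Big(\frac{x-y_k}L\Big).
\]
The packet $q_3$ is the amplifier, and $q_1,q_2$ perform the conversion. Set
\[
A_k=2\,{\rm Re}\sum_{j=1}^3q_je^{i\theta_j},\qquad\Phi_k=A_1+\dots+A_k,\qquad\Phi_0=0.
\]

Put $z_j=x-y_{k-1}+3\eta_j^2(t-\tau)$. In particular, $z_3=x-y_k+12N^2t$. If $q_j$ was prescribed at time $t^0$ with amplitude $c_j$ and width $\ell$, then
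\be\label{qform}
q_j=c_j\int\exp\Big(\frac{i\zeta z_j}\ell+i(t-t^0)\Big(\frac{3\eta_j\zeta^2}{\ell^2}+\frac{\zeta^3}{\ell^3}\Big)\Big)\wh\chi(\zeta)\,d\zeta.
\ee
Integrating by parts, we obtain for $0\le t\le t_k$ and all $i,l,m$
\be\label{qdecay}
|\p_x^i\p_t^lq_j|\ls|c_j|N^{2l}\big(1+|z_j|/\ell_j\big)^{-m},\qquad\ell_1=\ell_2=K+N|t-\tau|,\quad\ell_3=L.
\ee
This has two consequences.
\begin{itemize}
\item[(Q1)] At $t=t_k$, every derivative of $q_j$ is $O(N^{-\infty})$ in $L^2\cap L^\infty$ on the half-line $x\ge-N-1$. Indeed, there $z_j\gs N^{3/2}$, while $\ell_j\le N^{1+\delta}$.
\item[(Q2)] Let $\cZ=\{(x,t):|x-y_{k-1}|+N^2|t-\tau|\le K^2\}$. Outside $\cZ$, the product of a derivative of $q_1$ and a derivative of $q_2$ is $O(N^{-\infty})$ in $L^\infty_tL^2_x$. Indeed, $|z_1|+|z_2|\gs|x-y_{k-1}|+N^2|t-\tau|\gs K\ell_1$ there.
\end{itemize}
Moreover, $\wh{\Phi}_k$ is supported in $1\le|\eta|\le3N$, and at all times
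\be\label{Phi}
\|\wh\Phi_k\|_{L^1}\ls1,\qquad\|\eta\wh\Phi_k\|_{L^1}\ls\mu,\qquad\|\eta\wh\Phi_k\|_{L^\infty}\ls\mu L.
\ee

The hypothesis $s<s^*$ enters through the estimate
\[
\|A_k\|_{H^{s+\delta}}\ls N^{s+\delta}\big(bL^{1/2}+N^{-1}K^{1/2}\big)\ls N^{s-s^*+5\delta/2}\log N+N^{-1/4}K^{1/2}\ls N^{-\delta/4}.
\]
We define
\[
u_0=\sum_{k\ge1}A_k(0),\qquad(u_{0,n},v_{0,n})=(\Phi_n(0),\sigma_ng_n).
\]
These Schwartz data converge to $(u_0,0)$ in $\HH^{s+\delta}$. For $N_0$ large, all of them have norm less than $\min\{\varepsilon,\frac12\}$, and so does $u_0$.

We measure $v$ during stage $k$ in the norm
\[
\|f\|_k=\int m_k(\xi)|\wh f(\xi)|\,d\xi,\qquad m_k(\xi)=\min\{1,(2N_k/|\xi|)^{100}\}.
\]

\begin{definition}
A pair $(u,v)\in\HH^\infty$ is \emph{$k$-prepared at time} $t_*\in[0,t_{k+1}]$ if
\be\label{prep}
\|(u-\Phi_k(t_*),v)\|_{L^2}\le N_{k+1}^{-9},\qquad\|v-\sigma_kg_k\|_k\le\sigma_k/N_k.
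\ee
\end{definition}

The data $(u_{0,n},v_{0,n})$ are $n$-prepared at time $0$. Fix a smooth function $0\le\rho\le1$ with $\rho=0$ on $(-\infty,-1]$ and $\rho=1$ on $[0,\infty)$, and put $\rho_k(x)=\rho(x+N_k)$. The next proposition is the inductive step.

\begin{proposition}\label{prop-step}
Let $k\ge1$, and let $(u,v)$ be a smooth solution that is $k$-prepared at time $t_*$. Then
\be\label{cut}
\big(\rho_ku+(1-\rho_k)\Phi_{k-1},\ \rho_kv\big)\big|_{t=t_k}
\ee
is $(k-1)$-prepared at time $t_k$.
\end{proposition}

We prove it in the next two subsections. There $t\in[t_*,t_k]$, and we write
\[
w=u-\Phi,\qquad E=\|(w,v)\|_{L^2},\qquad\cP f=-\p_x(\Phi f).
\]
The system becomes
\be\label{wv}
w_t+w_{xxx}=-vv_x,\qquad(\cL-\cP)v=-\p_x(wv).
\ee

\subsection{Amplification}

We first bound the linear flow with the exact exponent $\mu$, using a normal form in the spirit of \cite{Sha85}.

\begin{lemma}\label{lem-lin}
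If $f\in C^1([t_*,t_k];H^\infty)$ and $(\cL-\cP)f=F$, then
\[
\|f(t)\|_k\ls e^{\mu(t-t_*)}\|f(t_*)\|_k+\int_{t_*}^te^{\mu(t-t')}\|F(t')\|_k\,dt'.
\]
\end{lemma}

\begin{proof}
We have $\wh{\cP f}(\xi)=-i\xi\int\wh\Phi(\eta,t)\wh f(\xi-\eta)\,d\eta$. Put $d=|2\xi-\eta|$. Let $\cP_0$ be the part of $\cP$ with $d<K$, and define
\[
\wh{Bf}(\xi)=-\int_{d\ge K}\frac{\xi}{H(-\xi,\xi-\eta,\eta)}\,\wh\Phi(\eta,t)\wh f(\xi-\eta)\,d\eta.
\]
Since $\p_t\wh\Phi=i\eta^3\wh\Phi$, we have $\cL Bf=B\cL f+(\cP-\cP_0)f$. Therefore
\be\label{nf}
(\cL-\cP)(1+B)f=(1+B)\cL f-\cP_0f-\cP Bf.
\ee

We estimate the operator norms with respect to $\|\cdot\|_k$. A frequency shift of size at most $3N$ changes $m_k$ by a bounded factor. For $d\ge K$ we have $|H|\sim|\eta|d^2$, $|\xi|\le d+|\eta|$ and $|\eta|\ge1$. So the symbol of $B$ is $O(1/d)$. If $\eta'$ is the frequency of the second factor $\Phi$, the symbol of $\cP B$ is $O(1+(|\eta|+|\eta'|)/d)$. By (\ref{Phi}),
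\[
\|B\|\ls1/K,\qquad\|\cP B\|\ls1+\mu/K.
\]
In $\cP_0$, the input and output frequencies are at most $(|\eta|+K)/2\le2N$ in absolute value, so $m_k=1$ at both. For a fixed input frequency, $\eta$ ranges over an interval of length $2K$. This interval meets the spectrum of at most one of $q_3e^{i\theta_3}$ and its conjugate. Each of these has a Fourier transform with $L^1$ norm exactly $b$. So the amplifier contributes at most $b(N+K)$ to $\|\cP_0\|$. The packets $q_1,q_2$ contribute $O(1)$, and $\Phi_{k-1}$ contributes $O(K)$. Thus $\|\cP_0\|\le\mu(1+C/K)$.

Now write $f=(1+B)\tilde f$. By (\ref{nf}), $\cL\tilde f=(1+B)^{-1}(\cP_0\tilde f+\cP B\tilde f+F)$. The free flow preserves $\|\cdot\|_k$, so Gronwall's inequality applies with rate $\mu(1+C/K)$. Finally, $\mu t_k/K\ls1$ by (\ref{sizes}).
\end{proof}

The growing wave is
\[
G=2h(z_3/W)\big[\cosh(\mu t)\cos\theta^++\sinh(\mu t)\cos\theta^-\big].
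\]

\begin{lemma}\label{lem-amp}
For $t_*\le t\le t_k$ we have $\|v-\sigma G\|_k\ls N^{-\delta/2}\sigma e^{\mu t}$ and $E\ls L^{1/2}a$.
\end{lemma}

\begin{proof}
Note that $\|G\|_k\le2\|\wh h\|_{L^1}e^{\mu t}$ and $\sigma e^{\mu t}\le2a$.

\emph{Step 1: $(1+B)G$ is an approximate solution.} We have
\[
\cL\big(h(z_3/W)e^{i\theta^\pm}\big)=e^{i\theta^\pm}\big(\mp12N\beta_1\p_x+12i\xi^\pm\p_x^2+4\p_x^3\big)h(z_3/W).
\]
Its norm is $O(N\beta_1/W+N/W^2)=O(1)$ by the choice of $\nu$. Hence $\cL G=\mu G^\sharp+O(e^{\mu t})$ in $\|\cdot\|_k$, where
\[
G^\sharp=2h(z_3/W)\big[\sinh(\mu t)\cos\theta^++\cosh(\mu t)\cos\theta^-\big].
\]
The spectrum of $G$ lies within $O(1)$ of $\pm N$. So among the interactions of $G$ with $\Phi$, those of $q_3e^{i\theta_3}$ with $e^{-i\theta^\pm}$, and their conjugates, have $d=O(1)$. All others have $d\gs N$. By (\ref{phases}),
\[
\cP_0G=-2\,{\rm Re}\,\p_x\Big[q_3\,h(z_3/W)\big(\cosh(\mu t)e^{i\theta^-}+\sinh(\mu t)e^{i\theta^+}\big)\Big].
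\]
By (\ref{qform}), the Fourier transform of $(q_3-ib)h(z_3/W)$ has $L^1$ norm $O(bW/L+bN\tau/L^2)=O(b\tau)$. Since $-iN\cdot ib=\mu$, it follows that $\cP_0G=\mu G^\sharp+O(\mu\tau e^{\mu t})$.

The symbol bounds in Lemma \ref{lem-lin}, now with $d\gs N$, give $\|BG\|_k\ls e^{\mu t}/N$ and $\|B\cL G\|_k+\|\cP BG\|_k\ls e^{\mu t}$. By (\ref{nf}),
\be\label{resid}
\|(\cL-\cP)(1+B)G\|_k\ls\mu\tau e^{\mu t}.
\ee
Also $\|G(0)-g\|_k\ls1/N$ and $\|G(t_*)-G(0)\|_k\ls N^3t_*\le1/N$. So (\ref{prep}) yields
\be\label{init}
\|v-\sigma(1+B)G\|_k\ls\sigma/N\qquad\text{at }t=t_*.
\ee

\emph{Step 2: the $L^2$ bound.} Suppose that on an interval $[t_*,t']$ we have
\be\label{boot}
\|v\|_k\le(2\|\wh h\|_{L^1}+1)\sigma e^{\mu t},\qquad E\le K^{-2}.
\ee
In the derivative of $E^2$, the cubic terms from (\ref{wv}) cancel, and $\frac d{dt}E^2=-\int\Phi_xv^2\,dx$. On the plane $\xi_1+\xi_2+\xi_3=0$, put $d=|\xi_1-\xi_2|$ and
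\[
\cQ(f_1,f_2)=2\pi\int_{d\ge K}\frac{\xi_3}H\,\wh f_1(\xi_1)\wh f_2(\xi_2)\wh\Phi(\xi_3).
\]
The symbol is $O(d^{-2})$, so $|\cQ(v,v)|\ls K^{-2}E^2$. We compute
\[
\frac d{dt}\big(E^2+\cQ(v,v)\big)=-2\pi\int_{d<K}i\xi_3\,\wh v(\xi_1)\wh v(\xi_2)\wh\Phi(\xi_3)+2\cQ(\cP v,v)-2\cQ(\p_x(wv),v).
\]
In the first term $|\xi_1|,|\xi_2|\le2N$, so it is $O(\mu L\|v\|_k^2)$ by (\ref{Phi}). In the other two terms we use $|\xi_1|\le d+|\xi_3|$. The second term is then $O(\mu K^{-2}E^2)$. For the third we use $\|\wh{wv}\|_{L^\infty}\ls E^2$ and the Cauchy-Schwarz inequality in $\xi_1$, which give $O(\mu E^3)=O(\mu K^{-2}E^2)$. Since $\mu K^{-2}t_k\ls1$, Gronwall's inequality shows that
\be\label{Ebound}
E^2\ls N_{k+1}^{-18}+L\sigma^2e^{2\mu t}\ls La^2.
\ee

\emph{Step 3: conclusion.} By (\ref{Ebound}) and $\sigma\gs N_{k+1}^{-16}$, we have $\|\p_x(wv)\|_k\ls N^2E^2\ls\sigma e^{\mu t}$. Apply Lemma \ref{lem-lin} to $v-\sigma(1+B)G$, using (\ref{wv}), (\ref{resid}) and (\ref{init}). We get
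\[
\|v-\sigma G\|_k\ls(N^{-1}+\mu\tau^2)\sigma e^{\mu t}\ls N^{-\delta/2}\sigma e^{\mu t}.
\]
This bound and (\ref{Ebound}) strictly improve (\ref{boot}), which holds strictly at $t_*$. By continuity they hold up to $t_k$.
\end{proof}

The first condition in (\ref{prep}) for the pair (\ref{cut}) now follows. By (Q1), the norm in question is at most $E(t_k)+\|\rho_kA_k(t_k)\|_{L^2}\ls L^{1/2}N^{-10}$, which is less than $N^{-9}$.

\subsection{Conversion}

In this subsection, $X\lp Y$ means $X\ls K^{C_0}Y$ with an \emph{absolute} exponent $C_0$, and $O(\cdot)$ is used in the same sense. For example, $b\lp N^{-1+\delta}$. We will prove that every real Schwartz function $\psi$ with $\|\psi\|_{H^{99}}\le1$ satisfies
\be\label{goal}
\la\rho_kv(t_k),\psi\ra=\sigma_{k-1}\la g_{k-1},\psi\ra+O(aN^{-6-\delta/2}).
\ee
We have $\|f\|_{k-1}\ls K^{100}\|f\|_{H^{-99}}$ and $\sigma_{k-1}\gs aN^{-6}$. So (\ref{goal}) gives
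\[
\|\rho_kv(t_k)-\sigma_{k-1}g_{k-1}\|_{k-1}\lp N^{-\delta/2}\sigma_{k-1}.
\]
For $p$ large this implies the second condition in (\ref{prep}), and completes the proof of Proposition \ref{prop-step}.

Let $\cL_0=\cL+\Phi_{k-1}\p_x$. For any $\Psi\in C^1([t_*,t_k];H^\infty)$,
\be\label{dual}
\frac d{dt}\la v,\Psi\ra=\la v,(\cL_0+A\p_x)\Psi\ra+\la wv,\Psi_x\ra.
\ee
We construct $\Psi$ so that only the four-wave resonance remains on the right side.

\emph{Step 1: slowly varying amplitudes.} We write $f\in\cS(\lambda)$ if
\[
\sup_t\|\p_x^i\p_t^lf\|_{L^2}\lp\lambda N^{2l}\qquad\text{for }i+3l\le r.
\]
The order $r$ starts at $99$ and drops by the number of derivatives taken, with $\p_t$ counted as three. It stays above $50$ in all that follows. By (\ref{qdecay}), multiplication by $q_j$ maps $\cS(\lambda)$ to $\cS(|c_j|\lambda)$, and $|c_j|\le b$.

Since $t_k\|\Phi_{k-1}\|_{W^{99,\infty}}\ls1$, the usual energy estimate bounds the flow of $\cL_0$ uniformly in $H^r$. Time derivatives can be read off from the equation. So the solution of
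\[
\cL_0\psi_0=0,\qquad\psi_0(t_k)=\rho_k\psi
\]
lies in $\cS(1)$. Likewise, if $F\in\cS(\lambda)$, then the solution of $\cL_0f=F$, $f(t_k)=0$ lies in $\cS(\lambda)$.

Let $\theta=\zeta x+\kappa t+{\rm const}$ with $|\zeta|\ls N$. Then $\cL_0(e^{i\theta}f)=e^{i\theta}(i\Omega+\mathcal R)f$, where $\Omega=\kappa-\omega(\zeta)$ and
\[
\mathcal R=\p_t-12\zeta^2\p_x+12i\zeta\p_x^2+4\p_x^3+\beta\p_x+\Phi_{k-1}(i\zeta+\p_x).
\]
The operator $\mathcal R$ maps $\cS(\lambda)$ to $\cS(N^2\lambda)$. Call $\theta$ \emph{nonresonant} if $|\Omega|\gs N^3$. In that case define the differential operator $\cT_\theta=\frac1{i\Omega}\sum_{m=0}^7\big(-\frac{\mathcal R}{i\Omega}\big)^m$. For $F\in\cS(\lambda)$,
\be\label{T}
\cT_\theta F\in\cS(N^{-3}\lambda),\qquad\cL_0(e^{i\theta}\cT_\theta F)=e^{i\theta}F+O(N^{-8}\lambda)\quad\text{in }L^\infty_tL^2_x.
\ee

Put $\theta_{-j}=-\theta_j$, $\eta_{-j}=-\eta_j$ and $q_{-j}=\bar q_j$. Then $A=\sum q_je^{i\theta_j}$, summed over $j\in\{\pm1,\pm2,\pm3\}$. Each $\theta_j$ is nonresonant, with $\Omega=-3\eta_j^3+\beta\eta_j$. For $\theta_j+\theta_l$ we have
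\[
\Omega=-3(\eta_j+\eta_l)\big(\eta_j^2+3\eta_j\eta_l+\eta_l^2-\beta/3\big).
\]
The roots of $x^2+3x+1$ are $-\varphi^{\pm2}$, and $(\eta_1,\eta_2,\eta_3)/N=(\varphi,-\varphi^{-1},2)+O(N^{-1})$. Hence $\theta_j+\theta_l$ is nonresonant unless $l=-j$, or $\{j,l\}=\{1,2\}$, or $\{j,l\}=\{-1,-2\}$.

\emph{Step 2: the test function.} Define $\mathcal Cf=-\sum_je^{i\theta_j}\cT_{\theta_j}(q_j\p_xf)$. By (\ref{T}), for $f\in\cS(\lambda)$ we have $\cL_0\mathcal Cf+A\p_xf=O(bN^{-8}\lambda)$. Put $\psi_1=\mathcal C\psi_0$. Then
\[
A\p_x\psi_1=\sum_{j,l}e^{i(\theta_j+\theta_l)}F_{jl},\qquad F_{jl}=-q_l(i\eta_j+\p_x)\cT_{\theta_j}(q_j\p_x\psi_0)\in\cS(b^2N^{-2}).
\]
We remove the nonresonant pairs, and the pairs with $l=-j$, by setting
\[
\psi_2=-\sum_{\rm nonresonant}e^{i(\theta_j+\theta_l)}\cT_{\theta_j+\theta_l}F_{jl},\qquad
\cL_0\psi_3=-\sum_jF_{j,-j},\quad\psi_3(t_k)=0,\qquad\psi_4=\mathcal C\psi_3.
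\]
Let $\Psi=\psi_0+\dots+\psi_4$, which is real. The amplitudes of $\psi_2$ and $\psi_4$ lie in $\cS(b^2N^{-5})$, so $A\p_x(\psi_2+\psi_4)=O(b^3N^{-4})$. Therefore, in $L^\infty_tL^2_x$,
\be\label{Psi}
(\cL_0+A\p_x)\Psi=\Xi+O(N^{-7+3\delta}),\qquad\Xi=2\,{\rm Re}\big[e^{i(\theta_1+\theta_2)}F\big],\quad F=F_{12}+F_{21}.
\ee
Also $\|\Psi\|_{L^2}+\|\Psi_x\|_{L^\infty}\lp1$.

At time $t_k$, all space-time derivatives of $\psi_0$ are supported in $x\ge-N-1$, as the equation $\cL_0\psi_0=0$ shows. So $\psi_1(t_k)=O(N^{-\infty})$ by (Q1), and $\Psi(t_k)=\rho_k\psi+O(N^{-7+2\delta})$ in $L^2$.

We integrate (\ref{dual}) and use $E\ls L^{1/2}a\le N^{(1+\delta)/2}a$ and $\|v(t_*)\|_{L^2}\le N_{k+1}^{-9}$. The errors are $O(N_{k+1}^{-9})$, $O(aN^{-13/2+7\delta/2})$ and $O(La^2)$. Since $\delta<\frac1{10}$, we obtain
\be\label{main}
\la\rho_kv(t_k),\psi\ra=\int_{t_*}^{t_k}\la v,\Xi\ra\,dt+O(aN^{-6-\delta/2}).
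\ee

\emph{Step 3: the resonant term.} Every term of $F$ contains a derivative of $q_1$ and a derivative of $q_2$ (possibly of order zero). By (Q2), $F=O(N^{-\infty})$ in $L^1_{x,t}$ outside $\cZ$. The set $\cZ$ lies in the strip $t_*<t<t_k$ and has area $O(N^{-2})$. Separating the term $m=0$ of $\cT_{\theta_j}$ and using $\varphi^2+\varphi^{-2}=3$, we have the pointwise expansion
\[
F=\Big(\frac1{3\eta_1^2-\beta}+\frac1{3\eta_2^2-\beta}\Big)q_1q_2\,\p_x\psi_0+O(N^{-5})=N^{-2}q_1q_2\,\p_x\psi_0+O(N^{-5}).
\]
On $\cZ$, the formula (\ref{qform}) gives $q_j=N^{-1}\chi_j+O(N^{-2})$ for $j=1,2$, where
\[
\chi_1=\chi\Big(\frac{x-y_{k-1}+3\varphi^2N^2(t-\tau)}{W_{k-1}}\Big),\qquad\chi_2=\chi\Big(\frac{x-y_{k-1}+3\varphi^{-2}N^2(t-\tau)}{W_{k-1}}\Big).
\]
Also $\p_x\psi_0=\psi_x+O(N^{-1/2})$ on $\cZ$. This is because $\|\p_t\psi_0\|_{H^2}\lp1$, and because $|t-t_k|\ls N^{-1/2}$ and $\rho_k=1$ there. Thus
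\be\label{F}
F=N^{-4}\chi_1\chi_2\psi_x+O(N^{-9/2})\qquad\text{on }\cZ.
\ee

Let $v_\flat$ be the part of $v$ with frequencies $|\xi|\le2N$. The carrier frequency of $\Xi$ is $N+O(1)$. So the part of $\Xi$ with $|\xi|>2N$ has $L^2$ norm $\ls N^{-4}\|\p_x^4F\|_{L^2}\lp N^{-8+2\delta}$. Hence we may replace $v$ by $v_\flat$ in (\ref{main}).

By Lemma \ref{lem-amp}, $\|v_\flat-\sigma G\|_{L^\infty}\le\|v-\sigma G\|_k\ls aN^{-\delta/2}$. On $\cZ$ we have $z_3/W=O(N^{-1/2})$ and $\mu(t-\tau)=O(N^{-1})$. Since $\sigma e^{\mu\tau}=a$, it follows that
\[
v_\flat=h(0)a(\cos\theta^++\cos\theta^-)+O(aN^{-\delta/2})\qquad\text{on }\cZ.
\]
We combine this with (\ref{F}), and note that $\chi_1\chi_2$ is also $O(N^{-\infty})$ in $L^1_{x,t}$ outside $\cZ$. Up to an error $O(aN^{-6-\delta/2})$, the right side of (\ref{main}) equals
\[
2h(0)aN^{-4}\iint_{\R^2}(\cos\theta^++\cos\theta^-)\cos(\theta_1+\theta_2)\,\chi_1\chi_2\,\psi_x\,dt\,dx.
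\]

As a function of $t$, the product $\chi_1\chi_2$ has frequencies at most $9N^2/W_{k-1}$. The phases $\theta_1+\theta_2+\theta^\pm$ have time frequency of size $N^3$, so they contribute nothing. If $\beta>0$, the same is true of $\theta_1+\theta_2-\theta^-$, whose time frequency is $\omega(\xi^+)-\omega(\xi^-)\sim N^2$. If $\beta=0$, then $\theta^-=\theta^+$. So only $\theta_1+\theta_2-\theta^+$ remains, and it occurs $1/\nu$ times. By (\ref{phases}) and (\ref{h}), the last expression equals
\[
-\frac{h(0)}\nu\,aN^{-6}W_{k-1}\int h\Big(\frac{x-y_{k-1}}{W_{k-1}}\Big)\sin\big(\xi_{k-1}^+(x-y_{k-1})\big)\,\psi_x\,dx=\sigma_{k-1}\la g_{k-1},\psi\ra.
\]
This proves (\ref{goal}), and hence Proposition \ref{prop-step}. \qed

\subsection{Part (a)}

Fix $n$ and let $Z_n=(u_n,v_n)$. We compare $Z_n$ with a piecewise solution $\tilde Z$ that has the same data. At the successive times $t_n<t_{n-1}<\dots<t_1\le1$, we replace $\tilde Z$ by the pair (\ref{cut}). Between these times $\tilde Z$ solves (\ref{MB}). By Proposition \ref{prop-step} and induction, for $1\le k<n$ the pair $\tilde Z(t_{k+1}+0)$ is $k$-prepared at time $t_{k+1}$. In particular, $\|\tilde Z\|_{L^2}\le1$ throughout.

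The jump of $\tilde Z$ at $t_j$ is supported in $x\le-N_j$ and has $L^2$ norm at most $2$. Applying Lemma \ref{lem-kato} between the jumps gives
\be\label{shadow}
\big\|e^{x/2}\big(Z_n(t_{k+1})-\tilde Z(t_{k+1}+0)\big)\big\|_{L^2}\ls\sum_{j>k}e^{-N_j/2}\ls e^{-N_{k+1}/2},
\ee
uniformly in $n$.

Take a real $\zeta\in C_c^\infty(-1,1)$ with $\int\zeta=1$, and put $\zeta_k(x)=\zeta(x-y_k)\cos(\xi_k^+(x-y_k))$. Then $|\wh{\zeta_k}|\ls m_k$, so $|\la f,\zeta_k\ra|\ls\|f\|_k$. Also $\la g_k,\zeta_k\ra=h(0)+O(N_k^{-1/2})$, and $\zeta_k$ is supported in $x\ge-1$. Since $\sigma_k\gs N_{k+1}^{-16}$, the bounds (\ref{prep}) and (\ref{shadow}) give
\be\label{lower}
\la v_n(t_{k+1}),\zeta_k\ra\ge\tfrac12h(0)\sigma_k>0\qquad\text{for all }n>k\ge1.
\ee

Given $T>0$, choose $k$ with $t_{k+1}<T$. By the equation and the $L^2$ bound, the functions $t\mapsto\la v_n(t),\zeta_k\ra$ are Lipschitz uniformly in $n$. If a subsequence of $v_n$ tended to $0$ in $\mathscr D'(\R\times(0,T))$, then these functions would tend to $0$ at $t_{k+1}$ along it. This contradicts (\ref{lower}).

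On the other hand, the Schwartz data $(u_{0,n},0)$ also converge to $(u_0,0)$, and their solutions have second component $0$. So no extension of the solution map is continuous at $(u_0,0)$. \qed

\subsection{Part (b)}

By Proposition \ref{prop-en}, the sequence $Z_n$ is bounded in $L^\infty([0,T];\HH^{s+\delta})$ for every $T$. By the equation, $\p_tZ_n$ is bounded in $L^\infty([0,T];\HH^{-3})$. The theorems of Rellich and Arzel\`a-Ascoli, with a diagonal argument, give a subsequence that converges in $C([0,T];\HH^s_{\rm loc})$ for all $T$. Since $s\ge0$, the quadratic terms converge in $L^1_{\rm loc}$. So the limit $(u,v)$ solves (\ref{MB}) with data $(u_0,0)$.

On each $[0,T]$, the limit is bounded in $\HH^{s+\delta}$ and Lipschitz with values in $\HH^{-3}$. By interpolation it is continuous with values in $\HH^s$. Passing to the limit in (\ref{lower}), we see that $v(t_{k+1})\ne0$ for every $k\ge1$, and $t_{k+1}\to0$.

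Finally, (\ref{MB}) is invariant under $v\mapsto-v$. So $(u,-v)$ is a limit of the smooth solutions $(u_n,-v_n)$, and $(S(t)u_0,0)$ is the limit of the smooth solutions $(S(t)u_{0,n},0)$. The three solutions differ at every time $t_{k+1}$. \qed

\appendix

\section{A weighted stability argument}

The following lemma adapts to (\ref{MB}) an estimate of Kato \cite{Kat83} for the KdV equation; see also \cite{KF83}. Its constant depends on the solutions only through their $L^2$ norms.

\begin{lemma}\label{lem-kato}
Let $Z$ and $\tilde Z$ be smooth solutions of (\ref{MB}) with $L^2$ norms at most $1$, and let $D=e^{x/2}(Z-\tilde Z)$. If $D(t_*)\in L^2$, then $\|D(t)\|_{L^2}\le e^{C(t-t_*)}\|D(t_*)\|_{L^2}$ for $t\ge t_*$, where $C=C(\beta)$.
\end{lemma}

\begin{proof}
Let $(f,g)=Z-\tilde Z$ and $(\bar u,\bar v)=(Z+\tilde Z)/2$. Then $f_t+f_{xxx}=-(\bar vg)_x$ and $\cL g=-(\bar ug+\bar vf)_x$. For a smooth weight $\varrho(x)$ that is bounded together with its derivatives,
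\[
\frac d{dt}\int\varrho(f^2+g^2)+\int\varrho'(3f_x^2+12g_x^2)=\int\varrho'''(f^2+4g^2)+\beta\int\varrho'g^2+J,
\]
where
\[
J=2\int(\varrho'\bar v-\varrho\bar v_x)fg+\int(\varrho'\bar u-\varrho\bar u_x)g^2.
\]
First take $\varrho=e^x/(1+\epsilon e^x)$, for which $\varrho'>0$ and $\varrho'+|\varrho'''|\ls\varrho$. Gronwall's inequality gives bounds that depend on the $W^{1,\infty}$ norms of the solutions but not on $\epsilon$. Letting $\epsilon\to0$, we find that $D\in L^\infty_tL^2_x\cap L^2_tH^1_x$ locally in time, and that the identity holds with $\varrho=e^x$.

For this weight we integrate by parts in $J$ to remove the derivatives from $\bar u$ and $\bar v$. This gives
\[
|J|\ls\|(\bar u,\bar v)\|_{L^2}\|D\|_{L^\infty}\|D\|_{H^1}\ls\|D\|_{L^2}^{1/2}\|D\|_{H^1}^{3/2}.
\]
The second integral on the left of the identity is at least $\|D_x\|_{L^2}^2-C\|D\|_{L^2}^2$. Young's inequality now yields $\frac d{dt}\|D\|_{L^2}^2\le C\|D\|_{L^2}^2$.
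\end{proof}

\end{document}
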